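\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\U{{\mathbb U}}
\def\V{{\mathbb V}}
\def\T{{\mathbb T}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\def\br{\mathbf r}
\def\bn{\mathbf n}
\def\bv{\mathbf v}
\def\bm{\mathbf m}
\def\bB{\mathbf B}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Subordination and the freeness preserving property of Yang--Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all pairs of free positive random variables which remain free under operator versions of the quadrirational Yang--Baxter maps $H_I^+$, $H_{II}^+$ and $H_{III}$. No boundedness, moments or densities are assumed. The solutions are three-parameter families of free generalized beta prime, free Kummer and free generalized inverse Gaussian laws, and some of them have infinite mean. The characterization comes from applying subordination to the map and to its inverse. We also prove that the maps preserve independence for a family of Hermitian random matrices.
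\end{abstract}
\maketitle

\section{Introduction}

Several classical theorems describe the independent pairs which a given map sends to another independent pair, and some of them have been carried over to free probability. For the Lukacs theorem see Bo\.zejko and Bryc \cite{BoBr} and the later work \cite{SzW}. Szpojankowski \cite{Sz} showed that the Matsumoto--Yor map characterizes the free generalized inverse Gaussian (GIG) and free Poisson laws among bounded variables, and \'Swieca \cite{Sw1} proved regression versions of this result. Free Kummer laws were characterized by Piliszek \cite{Pi} and \'Swieca \cite{Sw2}.

On the classical side, Sasada and Uozumi \cite{SU} discovered that almost all known examples are degenerations of the Yang--Baxter maps
\begin{equation}\label{YB}
(x,y)\mapsto\left(\frac y\alpha\,\frac{\eps\beta+\alpha x+\beta y+\delta\alpha\beta xy}{\eps+x+y+\delta\beta xy},\ \frac x\beta\,\frac{\eps\alpha+\alpha x+\beta y+\delta\alpha\beta xy}{\eps+x+y+\delta\alpha xy}\right).
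\end{equation}
For $(\eps,\delta)=(1,1),(1,0),(0,0)$ these are called $H_I^+$, $H_{II}^+$ and $H_{III,A}$. The last one is equivalent to the discrete KdV map of Croydon and Sasada \cite{CS}. It was conjectured in \cite{CS,SU} that these maps characterize the generalized beta prime, Kummer and GIG laws. For commuting variables this was proved in \cite{KLPW}, \cite{KW} and \cite{LW}, respectively. Sasada and Uozumi also proposed to find versions of the maps for positive definite matrices. For $H_{III}$ such a version was given in \cite{LW}, and the matrix characterization was proved in \cite{LPW} for smooth densities. Algebraic versions over division rings appear in \cite{KK}. To our knowledge, the free problem has not been solved for any of the three maps with $\alpha\beta>0$.

In this paper we solve it for the whole family \eqref{YB}, in both directions and for arbitrary positive injective operators. The boundary case $\alpha\beta=0$ is included, so we obtain in particular the free Matsumoto--Yor characterization without boundedness or moments. For the direct part we prove the independence property for Hermitian matrix versions of all three maps. We do not study whether the operator maps satisfy the Yang--Baxter equation.

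Our starting point is the idea of Ejsmont, Franz and Szpojankowski \cite{EFS}. They compute a mixed moment containing a resolvent twice, once from a regression assumption and once from Biane's subordination theorem \cite{Bi}. We apply this to a product of \emph{two} resolvents and use subordination both times, for the map and for its inverse. This needs no integrability and gives a functional equation in two variables, which separates. The solution involves a pencil of conics, as in the description of quadrirational maps in \cite{ABS}. The passage from random matrices to freeness follows the strategy of \cite{Sz,Pi}.

Section 2 introduces the distributions and the maps and collects auxiliary facts. In Section 3 we state the main results and prove them.

\section{Prerequisites on free probability}

\subsection{Free probability}

Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The operators affiliated with $\A$ form a $*$-algebra $\widetilde\A$, complete in the measure topology, in which every injective element is invertible (see \cite{Ne,BV}). All computations with operators take place in $\widetilde\A$.

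We call $\X\in\widetilde\A$ \emph{positive} if it is self-adjoint and its distribution $\mu_\X$ is concentrated on $(0,\infty)$. We call it \emph{non-degenerate} if it is not a scalar. Freeness of variables means freeness of the algebras generated by their spectral projections. The conditional expectation onto the algebra generated by $\Y$ is denoted by $\tau(\cdot|\Y)$.

\subsection{Analytical tools}

For a probability measure $\mu$ on $(0,\infty)$ and $z\notin[0,\infty)$ put
\[
\psi_z(s)=\frac z{z-s},\qquad g_\mu(z)=\int\psi_z\,d\mu=zG_\mu(z),
\]
where $G_\mu$ is the Cauchy transform. We write $g_\X$ and $G_\X$ when $\mu=\mu_\X$. For $z<0$ the function $\psi_z$ is decreasing with values in $(0,1)$. Moreover $g_\mu(0-)=0$ and $g_\mu(-\infty)=1$.

For $\lambda,k,l\in\R$ and $e,d\ge0$ let $W=W[\lambda,k,l;e,d]$ be the function
\[
W(s)=\lambda-\frac k{e+s}+\frac{ls}{1+ds}.
\]
Terms with a zero coefficient are always omitted, also under integrals. We say that $\mu$ is \emph{$W$-stationary} if $W\in L^1(\mu)$ and
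\begin{equation}\label{SD}
g_\mu(z)^2-g_\mu(z)=\int W\psi_z\,d\mu,\qquad z<0.
\end{equation}
This is the Schwinger--Dyson equation for a potential with derivative $(1+W(s))/s$.

\begin{lemm}\label{lem:stat}
Write $g=g_\mu$.
\begin{itemize}
\item[(i)] Suppose that $g^2-(1+W)g$ agrees on an interval of $(-\infty,0)$ with a rational function whose finite poles lie in $(-\infty,0]$. Then $\mu$ is $W$-stationary.
\item[(ii)] If $\mu$ is $W$-stationary, then $\int W\,d\mu=0$. On $(0,\infty)$ the function $W$ is not non-increasing, $\inf W\le-1$ and $\sup W\ge1$. For some real $c$,
\begin{equation}\label{quad}
g(z)^2-(1+W(z))g(z)+\frac{z\,(c+(d\lambda+l)z)}{(e+z)(1+dz)}=0.
\end{equation}
\item[(iii)] There is at most one $W$-stationary measure. It has the density
\begin{equation}\label{dens}
\frac1{2\pi s}\sqrt{\left(\frac{4s\,(c+(d\lambda+l)s)}{(e+s)(1+ds)}-(1+W(s))^2\right)_+},\qquad s>0,
\end{equation}
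where $c$ is fixed by the total mass.
\end{itemize}
\end{lemm}

\begin{proof}
If $W\in L^1(\mu)$, put $i_1=\int(e+s)^{-1}d\mu$ and $i_2=\int(1+ds)^{-1}d\mu$. Then
\begin{equation}\label{pf}
\int W\psi_z\,d\mu=W(z)g(z)-z\left(\frac{ki_1}{e+z}+\frac{li_2}{1+dz}\right).
\end{equation}

(i) Let $r$ be the rational function. By analytic continuation the identity holds on the whole negative axis, apart from poles. We first check that $W$ is integrable.

If $e=0\ne k$, then $kG_\mu(z)-r(z)\to0$ as $z\to0-$. Hence $zr(z)\to0$, so $r$ is regular at $0$ and $\int s^{-1}d\mu<\infty$. If $d=0\ne l$, then $lz(g(z)-1)+r(z)+lz$ is bounded as $z\to-\infty$. The rational function $r(z)+lz$ is therefore $o(z)$, hence bounded at infinity, and $\int s\,d\mu=\lim z(g(z)-1)<\infty$. Thus $W\in L^1(\mu)$.

By \eqref{pf}, the difference of the two sides of \eqref{SD} is now a rational function with finite poles only in $(-\infty,0]$. It is bounded on $(-\infty,0)$ and tends to $0$ at $0$, so it vanishes.

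(ii) Letting $z\to-\infty$ in \eqref{SD} gives $\int W\,d\mu=0$. If $W$ were non-increasing, Chebyshev's correlation inequality would give $\int W\psi_z\,d\mu\ge0>g^2-g$. Next,
\[
g^2-g\ge g\inf W,\qquad g-g^2=\int W(1-\psi_z)\,d\mu\le(1-g)\sup W.
\]
Let $z\to0$ in the first inequality and $z\to-\infty$ in the second. Finally, $\int W\,d\mu=0$ implies $dki_1+li_2=d\lambda+l$, so \eqref{pf} gives \eqref{quad}.

(iii) By \eqref{quad}, $G_\mu$ is bounded near each point of $(0,\infty)$. So $\mu$ is absolutely continuous, and Stieltjes inversion gives \eqref{dens}. This expression is non-decreasing in $c$, and two ordered probability densities coincide.
\end{proof}

We call $W$ \emph{admissible} if $k,l\ge0$, $W(0+)\le-1$ and $W(\infty)\ge1$. Lemma \ref{lem:rm} below shows that a $W$-stationary measure then exists. We denote it by $\rho(\lambda,k,l;e,d)$. For example, $\rho(-\lambda,0,1/\gamma;0,0)$ is the free Poisson law with rate $\lambda\ge1$ and jump size $\gamma$. For $k,l>0$ we get a free GIG law if $e=d=0$ and a free Kummer law if $e>d=0$. For $e,d>0$ we call the measure a free generalized beta prime law.

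\subsection{Complementary facts}

We use Biane's multiplicative subordination theorem \cite{Bi} (see also \cite[Section 2.3]{EFS}) only at the point $-1$.

\begin{theo}\label{thm:biane}
Let $\B\subset\A$ be a von Neumann subalgebra. Let $A$ be positive and affiliated with $\B$, and let $\X$ be positive and free from $\B$. Then there is a number $\omega>0$ such that
\[
\tau\big((1+A^{1/2}\X A^{1/2})^{-1}\,\big|\,\B\big)=(1+\omega A)^{-1}.
\]
The trace $\theta\in(0,1)$ of this operator satisfies $g_\X\big(\omega\theta/(\theta-1)\big)=\theta$.
\end{theo}

The last assertion is the multiplicativity of the $S$-transform \cite{BV}, evaluated at $\theta-1$.

Let $\Omega_N$ be the cone of positive definite Hermitian $N\times N$ matrices. The measure $m(dx)=(\det x)^{-N}dx$ on $\Omega_N$ is invariant under inversion and under all congruences $x\mapsto axa^*$. For admissible $W$, choose $\Phi$ with $s\Phi'(s)=W(s)$. Let $\rho_N(W)$ be the probability measure proportional to $e^{-N\Tr\Phi(x)}m(dx)$.

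\begin{lemm}\label{lem:rm}
The measure $\rho_N(W)$ is well defined. Its empirical spectral distribution converges in probability to a $W$-stationary probability measure on $(0,\infty)$.
\end{lemm}

\begin{proof}
The eigenvalues have density proportional to $\prod_{i<j}(s_i-s_j)^2\prod_is_i^{-N}e^{-N\Phi(s_i)}$. Admissibility gives
\begin{equation}\label{adm}
(1+W(s))_+\le Cs,\qquad(1-W(s))_+\le C/s.
\end{equation}
So the weight $s^{-N}e^{-N\Phi(s)}$ is bounded near $0$ and is $O(s^{-2N})$ at infinity. It decays exponentially at an endpoint where $W$ is unbounded. Hence the density is integrable, and $W$ is integrable for the mean empirical measure $\bar\mu_N$.

Let $g_N$ be the transform $g$ of the empirical measure. Integration by parts against the vector field $(s_i\psi_z(s_i))_i$ gives
\[
\E g_N(z)^2=\int(1+W)\psi_z\,d\bar\mu_N,\qquad z<0.
\]
Letting $z\to-\infty$ we get $\int W\,d\bar\mu_N=0$, and therefore $\E(1-g_N(z))^2=\int(1-W)(1-\psi_z)\,d\bar\mu_N$. By \eqref{adm},
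\[
\E g_N(z)^2\le C|z|,\qquad\E(1-g_N(z))^2\le C/|z|.
\]
Thus $(\bar\mu_N)$ is tight in $(0,\infty)$. The eigenvalues form a determinantal process with a projection kernel of rank $N$, so $\operatorname{Var}g_N(z)\le1/N$.

By \eqref{pf}, the function $\E g_N^2-(1+W)\E g_N$ is a polynomial of degree at most two divided by $(e+z)(1+dz)$. Hence the same is true of $g_\mu^2-(1+W)g_\mu$ for every limit point $\mu$ of $(\bar\mu_N)$. Parts (i) and (iii) of Lemma \ref{lem:stat} and the variance bound finish the proof.
\end{proof}

To pass to the limit with unbounded matrices we use a standard property of ultraproducts. Let $(\A,\tau)$ be the tracial ultraproduct of $(\A_N,\tau_N)$ along a free ultrafilter $\mathcal U$. Call a sequence $Z_N\in\widetilde\A_N$ \emph{tight} if $\lim_{K\to\infty}\lim_{\mathcal U}\tau_N(1_{(K,\infty)}(|Z_N|))=0$.

\begin{lemm}\label{lem:ultra}
Tight sequences form a $*$-algebra, and the quotient map extends to a $*$-homomorphism $(Z_N)\mapsto[Z_N]\in\widetilde\A$. For self-adjoint $Z_N$, the distribution of $[Z_N]$ is the limit of the distributions along $\mathcal U$. If the $Z_N$ and $[Z_N]$ are positive and $\varphi$ is continuous on $(0,\infty)$, then $(\varphi(Z_N))$ is tight and $[\varphi(Z_N)]=\varphi([Z_N])$.
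\end{lemm}

\begin{proof}
Call the trace of the support projection the rank. A sequence is tight exactly when it differs from bounded sequences by perturbations of arbitrarily small limiting rank. The ranks of such perturbations are subadditive under sums and products. So the classes of the bounded approximants converge in measure, and their limit defines a $*$-homomorphism.

For self-adjoint $Z_N$ this homomorphism preserves resolvents, hence the functional calculus for $C_0(\R)$, hence distributions. In the last assertion, cutting $\varphi$ off outside a large compact subinterval of $(0,\infty)$ changes both sides by operators of small rank.
\end{proof}

\subsection{The Yang--Baxter maps for operators}

From now on we fix $\eps,\delta\ge0$ and two distinct numbers $\alpha,\beta\ge0$. Put
\[
a(s)=\eps+s,\qquad b_\sigma(s)=1+\delta\sigma s,\qquad f_\sigma=\frac a{b_\sigma},\qquad h(t)=\frac{\beta+t}{\alpha+t}.
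\]
For positive $\X,\Y$ we define $(\U,\V)=F^{\alpha,\beta}(\X,\Y)$ by
\begin{equation}\label{map}
\begin{aligned}
\T&=f_\beta(\Y)^{-1/2}\,\X\,f_\beta(\Y)^{-1/2},&\qquad\U&=\Y^{1/2}h(\T)\Y^{1/2},\\
\T'&=Z\T Z^{-1},\quad Z=\U^{-1/2}\Y^{1/2},&\V&=f_\alpha(\U)^{1/2}\,\T'f_\alpha(\U)^{1/2}.
\end{aligned}
\end{equation}
For scalars and $\alpha\beta>0$, the point $(u,v)$ is the image of $(x,y)$ under \eqref{YB} exactly when $(u,\beta v)=F^{\alpha,\beta}(\alpha x,y)$. This rescaling lets us include $\alpha\beta=0$.

Since $Z^*Z=h(\T)^{-1}$ commutes with $\T$, we have $\T'=O\T O^*$, where $O$ is the unitary polar part of $Z$. So $\T'$, $\U$ and $\V$ are positive. Also $h(\T')^{-1}=ZZ^*=\U^{-1/2}\Y\U^{-1/2}$. It follows that
\begin{equation}\label{sym}
(\U,\V)=F^{\alpha,\beta}(\X,\Y)\iff(\Y,\X)=F^{\beta,\alpha}(\V,\U).
\end{equation}

Let $u(x,y)=y\,h(x/f_\beta(y))$ be the scalar version of $\U$. For $x,y>0$ it is strictly increasing in $y$, because $|yf_\beta'(y)/f_\beta(y)|\le1$ and $|th'(t)/h(t)|<1$. As a function of $x$ it is a M\"obius map, with inverse
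\[
\xi_y(z)=-f_\beta(y)\,\frac{\alpha z-\beta y}{z-y}.
\]
Note that $\xi_y(z)<0$ for $z<0<y$.

\begin{lemm}\label{lem:sub}
Let $\X,\Y$ be free and positive. There is a continuous function $\omega:(-\infty,0)\to(0,\infty)$ such that
\begin{equation}\label{sub}
\tau\big((z-\U)^{-1}\,\big|\,\Y\big)=\big(z-u(\omega(z),\Y)\big)^{-1},\qquad z<0.
\end{equation}
The continuous functions
\[
\Gamma(z)=\int\frac{d\mu_\Y(y)}{\xi_y(z)-\omega(z)},\qquad\theta=1+\omega\Gamma,\qquad\zeta=\omega+\frac1\Gamma=\frac{\omega\theta}{\theta-1}<0
\]
satisfy
\begin{equation}\label{gX}
g_\X(\zeta)=\theta,\qquad G_\X(\zeta)=\Gamma,\qquad H(\zeta)=-\omega,\quad\text{where }H(x)=\frac1{G_\X(x)}-x.
\end{equation}
\end{lemm}

\begin{proof}
Put $c=-z\Y^{-1}$, $D=(1+c)(\beta+\alpha c)^{-1}$ and $A=Df_\beta(\Y)^{-1}=-1/\xi_\Y(z)$. These are positive functions of $\Y$. We have
\[
\U-z=\Y^{1/2}(h(\T)+c)\Y^{1/2},\qquad h(\T)+c=(\beta+\alpha c)(1+D\T)(\alpha+\T)^{-1},
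\]
and
\[
(\alpha+\T)(1+D\T)^{-1}=D^{-1}+(\alpha-D^{-1})D^{1/2}(1+A^{1/2}\X A^{1/2})^{-1}D^{-1/2}.
\]
Hence
\[
(z-\U)^{-1}=\varphi_0(\Y)+\varphi_1(\Y)(1+A^{1/2}\X A^{1/2})^{-1}\varphi_2(\Y),
\]
where the $\varphi_i$ are continuous functions on $(0,\infty)$ which do not depend on $\X$. Compress this identity by spectral projections of $\Y$ for compact intervals and apply Theorem \ref{thm:biane}. The effect of the conditional expectation is to replace $\X$ by a scalar $\omega(z)$, which proves \eqref{sub}.

The trace of $(1+\omega A)^{-1}$ is $1+\omega\Gamma$, so Theorem \ref{thm:biane} also gives \eqref{gX}. The left side of \eqref{sub} is norm continuous in $z$, and $u(\cdot,y)$ is strictly monotone. So $\omega$ is continuous, and $\Gamma$ is continuous by dominated convergence.
\end{proof}

The next lemma will allow us to separate variables.

\begin{lemm}\label{lem:mob}
If $\X,\Y$ are free, positive and non-degenerate, then $\omega$ is neither constant nor a M\"obius function.
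\end{lemm}

\begin{proof}
Since $\X$ is non-degenerate, $H$ maps $\C^+$ into $\C^+$ and is strictly increasing on $(-\infty,0)$. If $\omega$ were constant, then $\zeta$ and $\Gamma$ would be constant by \eqref{gX}. But $\Gamma$ would be strictly monotone, since all the $\xi_y$ are strictly monotone in the same direction. This is a contradiction.

Now suppose that $\omega$ is M\"obius. We take $\alpha>\beta$; in the other case replace the variable $z$ by $-z$. Then $\partial_xu>0$ and each $\xi_y$ is an automorphism of $\C^+$. Differentiate \eqref{sub} and use Kadison's inequality
\[
\tau((z-\U)^{-2}|\Y)\ge\tau((z-\U)^{-1}|\Y)^2.
\]
We obtain $\omega'\le0$, so $-\omega$ is also an automorphism of $\C^+$.

Put $\Sigma_y=\xi_y-\omega$. This rational function maps $\C^+$ into itself. It has two distinct zeros in $\R\cup\{\infty\}$, unless $y$ is the pole of $\omega$, in which case it has one. None of the zeros lies in $(-\infty,0)$. The Nevanlinna measure of $-1/\Sigma_y$ is carried by these zeros and charges each of them. Its mass is at most $1/|\Im\omega(i)|$. Therefore $-\Gamma$ extends analytically to $\C\setminus[0,\infty)$, maps $\C^+$ into itself, and its Nevanlinna measure is the $\mu_\Y$-average of these measures.

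For $z\in\C^+$ all the points $\Sigma_y(z)$ lie in the half-plane $\{\Im>-\Im\omega(z)\}$. The image of this half-plane under inversion is a disc, which is convex. So $1/\Gamma(z)$ lies in the same half-plane, which means that $\zeta(z)\in\C^+$. By analytic continuation $H\circ\zeta=-\omega$ on $\C^+$. By the Schwarz--Pick lemma, both $H$ and $\zeta$ are automorphisms.

It follows that $\mu_\X$ consists of two atoms $x_1,x_2>0$. Then $\Gamma=G_\X\circ\zeta$ has exactly two poles $z_1,z_2$, and $\omega(z_i)=\zeta(z_i)=x_i$. Consequently, for $\mu_\Y$-almost every $y$, all zeros of $\Sigma_y$ belong to $\{z_1,z_2\}$. Choose two such points $y_1\ne y_2$, with $y_1$ not the pole of $\omega$. Then $\Sigma_{y_1}$ vanishes at both $z_1$ and $z_2$, so it shares a zero $z_i$ with $\Sigma_{y_2}$. This means that $u(x_i,y_1)=z_i=u(x_i,y_2)$, contrary to the strict monotonicity of $u(x_i,\cdot)$.
\end{proof}

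\section{The main results and proofs of the theorems}

For real $\lambda,p,q$ put $p'=p-\eps\lambda$ and $q'=q+\delta\lambda$, and define
\begin{equation}\label{W}
\begin{aligned}
W_\X&=W[-\lambda,\alpha p',q';\alpha\eps,\delta],&\qquad W_\Y&=W[\lambda,p,\beta q;\eps,\delta\beta],\\
W_\V&=W[-\lambda,\beta p',q';\beta\eps,\delta],&W_\U&=W[\lambda,p,\alpha q;\eps,\delta\alpha].
\end{aligned}
\end{equation}
We call the triple $(\lambda,p,q)$ \emph{admissible} if
\begin{equation}\label{triple}
p,p',q,q'>0,\qquad p,p'\ge\eps,\qquad q,q'\ge\delta,\qquad\text{and }\lambda\ge1\text{ if }\alpha\beta=0.
\end{equation}
The four functions \eqref{W} are then admissible. We denote the corresponding stationary laws, whose densities are given by \eqref{dens}, by $\rho_\X,\rho_\Y,\rho_\U,\rho_\V$.

The first theorem is the free counterpart of the characterizations in \cite{KLPW,KW,LW}.

\begin{theo}\label{thm:char}
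Let $\X,\Y\in\widetilde\A$ be free, positive and non-degenerate, and let $(\U,\V)=F^{\alpha,\beta}(\X,\Y)$. If $\U$ and $\V$ are free, then there is an admissible triple $(\lambda,p,q)$ for which $\X,\Y,\U,\V$ have the distributions $\rho_\X,\rho_\Y,\rho_\U,\rho_\V$.
\end{theo}

The next theorem shows that every admissible triple occurs.

\begin{theo}\label{thm:direct}
Let $(\lambda,p,q)$ be admissible, and let $\X,\Y$ be free with distributions $\rho_\X,\rho_\Y$. Then the components of $(\U,\V)=F^{\alpha,\beta}(\X,\Y)$ are free and have the distributions $\rho_\U,\rho_\V$.
\end{theo}

We deduce it from a statement about matrices. For $\eps=\delta=0$ this is a Hermitian version of a result in \cite{LW}.

\begin{theo}\label{thm:matrix}
For every $N$ and every admissible triple, $F^{\alpha,\beta}$ maps the measure $\rho_N(W_\X)\otimes\rho_N(W_\Y)$ to $\rho_N(W_\U)\otimes\rho_N(W_\V)$.
\end{theo}

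For $\eps=\delta=0$ no square roots are needed, and we obtain the free version of the Croydon--Sasada conjecture.

\begin{coro}\label{cor}
Let $\X_0,\Y_0$ be free, positive and non-degenerate. The variables
\[
\U_0=\Y_0(1+\alpha\X_0\Y_0)^{-1}(1+\beta\X_0\Y_0),\qquad\V_0=\X_0(1+\beta\Y_0\X_0)^{-1}(1+\alpha\Y_0\X_0)
\]
are free if and only if $\X_0$ and $\Y_0$ have the distributions $\rho(\lambda,q,\alpha p;0,0)$ and $\rho(\lambda,p,\beta q;0,0)$ for some $p,q>0$ and $\lambda\in\R$, with $\lambda\ge1$ if $\alpha\beta=0$.
\end{coro}

Take $\alpha=1$, $\beta=0$ and $\Y_1=\Y_0^{-1}$. Then $\U_0=(\X_0+\Y_1)^{-1}$ and $\V_0^{-1}=\X_0^{-1}-(\X_0+\Y_1)^{-1}$. So, for injective operators, the Matsumoto--Yor characterization of \cite{Sz} holds without any boundedness assumption.

\begin{Rem}
A moment assumption would exclude some solutions. If $q=\delta>0$, then $W_\X<1$ on $(0,\infty)$. Suppose that $\rho_\X$ had a finite mean. Multiplying $g-g^2=\int W_\X(1-\psi_z)\,d\rho_\X$ by $|z|$ and letting $z\to-\infty$, we would get $\int s\,d\rho_\X=\int sW_\X(s)\,d\rho_\X$, which is impossible. Hence $\tau(\X)=\infty$.
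\end{Rem}

\subsection{Proof of Theorem \ref{thm:char}}

\begin{proof}
If $\U$ or $\V$ were a scalar, then $\X$ and $\Y$ would commute by \eqref{sym}. This is impossible for free non-degenerate variables. So the assumptions are invariant under the exchange
\[
(\X,\Y,\alpha)\longleftrightarrow(\V,\U,\beta),
\]
and Lemmas \ref{lem:sub} and \ref{lem:mob} apply on both sides. We mark the exchanged objects with a tilde. Below $z,w<0$, $\omega=\omega(z)$ and $\tilde\omega=\tilde\omega(w)$. The exchange also swaps $z$ and $w$.

\medskip\noindent\emph{Step 1: a product of two resolvents, computed twice.}
Let $\kappa=zw\,\tau\big((z-\U)^{-1}(w-\Y)^{-1}\big)$. Define $I=I(z,w)$ and $J=J(z,w)$ by
\begin{equation}\label{IJ}
\kappa-g_\Y(w)=w(I+\beta J),\qquad\kappa-g_\U(z)=z(I+\alpha J).
\end{equation}
Since $\alpha\neq\beta$, this determines $I$ and $J$, and both are invariant under the exchange. Put
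\[
P(z,y)=(\alpha z-\beta y)a(y)+\omega(z-y)b_\beta(y),
\]
which is negative for $y>0$. The right side of \eqref{sub} is the function $(\alpha a(y)+\omega b_\beta(y))/P(z,y)$ of $\Y$. Conditioning on $\Y$ therefore gives
\begin{align*}
\kappa-g_\Y(w)&=w\int\frac{y(\beta a(y)+\omega b_\beta(y))}{(w-y)P(z,y)}\,d\mu_\Y(y),\\
\kappa-g_\U(z)&=z\int\frac{y(\alpha a(y)+\omega b_\beta(y))}{(w-y)P(z,y)}\,d\mu_\Y(y).
\end{align*}
Thus
\[
I=\int\frac{\omega\,y\,b_\beta(y)}{(w-y)P(z,y)}\,d\mu_\Y(y),\qquad J=\int\frac{y\,a(y)}{(w-y)P(z,y)}\,d\mu_\Y(y),
\]
and both integrands are bounded. Since $a(w)b_\beta(y)-b_\beta(w)a(y)=(1-\eps\delta\beta)(w-y)$, we get
\begin{equation}\label{e1}
a(w)I-\omega b_\beta(w)J=\gamma(z),\qquad\gamma(z):=\omega(1-\eps\delta\beta)\int\frac{y\,d\mu_\Y(y)}{P(z,y)}.
\end{equation}
Here the right side does not depend on $w$. Conditioning on $\U$ instead, and then subtracting the two equations \eqref{IJ}, we also obtain
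\begin{align}
a(z)I-\tilde\omega b_\alpha(z)J&=\tilde\gamma(w),\label{e2}\\
(z-w)I+(\alpha z-\beta w)J&=g_\Y(w)-g_\U(z).\label{e3}
\end{align}

\medskip\noindent\emph{Step 2: separation of variables.}
Introduce the vectors
\[
\br(z)=\big(\omega-\alpha z,\ \omega a(z),\ b_\alpha(z)\big),\qquad\bn_\sigma(s)=\big(a(s)b_\sigma(s),\ -b_\sigma(s),\ \sigma s\,a(s)\big).
\]
Expanding the products shows that $\br(z)\cdot\bn_\alpha(z)=0$ and $\br(z)\cdot\bn_\beta(w)=-P(z,w)$.

The three equations \eqref{e1}--\eqref{e3} for $I$ and $J$ are consistent, so their augmented determinant vanishes. Expansion along the column of right sides gives
\[
\gamma(z)\,\tilde\br(w)\cdot\bn_\alpha(z)+\tilde\gamma(w)\,\br(z)\cdot\bn_\beta(w)+\big(g_\Y(w)-g_\U(z)\big)(r_2\tilde r_3-r_3\tilde r_2)=0.
\]
This can be written as
\begin{equation}\label{sep}
\tilde\br(w)\cdot\bB(z)+\br(z)\cdot\tilde\bB(w)=0,\qquad\bB(z):=\gamma(z)\bn_\alpha(z)+g_\U(z)\,(0,r_3,-r_2).
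\end{equation}
A linear relation between the components of $\br$ would make $\omega$ constant or M\"obius. By Lemma \ref{lem:mob}, the vectors $\br(z)$ therefore span $\R^3$, and so do the vectors $\tilde\br(w)$. Evaluating \eqref{sep} at three suitable values of $w$, we find a constant real $3\times3$ matrix $M$ such that
\[
\bB(z)=M\br(z),\qquad\tilde\bB(w)=-M^{T}\tilde\br(w).
\]

There are a vector $\bm=(\lambda+1,p,q)$ and a quadratic form $R$ such that, for all $\bv,\br\in\R^3$,
\begin{align*}
\bv\cdot M\br-\br\cdot M\bv&=\bm\cdot(\bv\times\br),\\
(\bv\cdot M\bv)(\br\cdot M\br)-(\bv\cdot M\br)(\br\cdot M\bv)&=R(\bv\times\br).
\end{align*}
The second identity is the Cauchy--Binet formula. The matrices $M$ and $-M^T$ give the same $\bm$ and $R$. Hence $\lambda,p,q$ and $R$ are invariant under the exchange.

Since $\br(z)\cdot M\br(z)=\br(z)\cdot\bB(z)=0$, for every vector $\bv$ we have
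\begin{equation}\label{key}
S(S-\bm\cdot\bn)+R(\bn)=0,\qquad\text{where }S=\bv\cdot\bB(z),\quad\bn=\bv\times\br(z).
\end{equation}
Two choices of $\bv$ will give the laws of $\U$ and of $\X$.

\medskip\noindent\emph{Step 3: the laws of $\U$ and $\Y$.}
Take $\bv=(1,a(z),0)$. Then $\bn=\bn_\alpha(z)$, $S=ab_\alpha g_\U$ and $\bm\cdot\bn=ab_\alpha(1+W_\U)$. So \eqref{key} becomes
\[
g_\U^2-(1+W_\U)g_\U=-\frac{R(\bn_\alpha)}{(ab_\alpha)^2}.
\]
By Lemma \ref{lem:stat}(i), $\mu_\U$ is $W_\U$-stationary. By symmetry, $\mu_\Y$ is $W_\Y$-stationary.

We now determine the shape of $R$. Put
\[
R_0(\bn)=R(\bn)-q'n_1n_3,\qquad C(\bn)=(n_1+\eps n_2)(n_1-\delta n_3).
\]
Comparison with \eqref{quad} shows that, for $\sigma\in\{\alpha,\beta\}$ and suitable constants $c_\sigma$,
\begin{equation}\label{R0}
R_0(\bn_\sigma(s))=c_\sigma\,s\,a(s)b_\sigma(s)=c_\sigma C(\bn_\sigma(s)).
\end{equation}
We claim that
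\begin{equation}\label{pencil}
R=q'n_1n_3+c_1n_2n_3+c_2C\qquad\text{for some }c_1,c_2\in\R.
\end{equation}
Suppose that one of the two values $\sigma$ satisfies $\sigma>0$ and $\eps\delta\sigma\ne1$. Then the components of $\bn_\sigma$ are linearly independent, and $\bn_\sigma$ parametrizes the non-degenerate conic $\sigma C+n_2n_3=0$. The form $R_0-c_\sigma C$ vanishes on this conic, which gives \eqref{pencil}.

Otherwise, by symmetry, we may assume that $\eps\delta\alpha=1$ and $\beta=0$. Then $\tilde\gamma=0$, so the first coordinate of $\tilde\bB$ vanishes and the first column of $M$ is zero. By its definition, $R$ then vanishes on the plane $n_1=0$. So $R_0$ vanishes at $(0,1,0)$ and $(0,0,1)$. The coefficients of $s^0$ and $s^4$ in \eqref{R0} with $\sigma=\alpha$ show that it also vanishes at $(\eps,-1,0)$ and $(\delta,0,1)$. These four points are in general position, so the forms vanishing at all of them are spanned by $n_2n_3$ and $C$. This proves \eqref{pencil}.

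\medskip\noindent\emph{Step 4: the laws of $\X$ and $\V$.}
Take $\bv=(-\alpha,\omega,\delta\alpha)$, and write $K=\alpha\eps+\omega$, $L=1+\delta\omega$ and $\Delta=1-\eps\delta\alpha$. Then
\[
\bn=(\Delta\omega,\ \alpha L,\ -\omega K),\qquad S=\Delta\omega\,g_\U(z)-\gamma(z)\big(\alpha a(z)+\omega b_\alpha(z)\big).
\]
The function $\theta$ of Lemma \ref{lem:sub} equals $\int(\alpha z-\beta y)a(y)P(z,y)^{-1}d\mu_\Y(y)$. We have the polynomial identity
\begin{multline*}
K\big(P(z,y)-L(\alpha z-\beta y)a(y)\big)\\
=\Delta\omega z\big(\alpha a(y)+\omega b_\beta(y)\big)-\omega(1-\eps\delta\beta)y\big(\alpha a(z)+\omega b_\alpha(z)\big).
\end{multline*}
Dividing it by $P(z,y)$ and integrating, we get $S=K(1-L\theta)$.

Next, $C(\bn)=\omega KL$ and $n_2n_3=-\alpha\omega KL$. So \eqref{pencil} gives $R(\bn)=-q'\Delta\omega^2K+c_3\omega KL$ for a constant $c_3$. Moreover,
\[
\bm\cdot\bn=(\lambda+1)\Delta\omega+p\alpha L-q\omega K,\qquad K-\bm\cdot\bn-q'\Delta\omega^2=L\big(\alpha(\eps-p)+(q\alpha\eps-\lambda\Delta)\omega\big).
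\]
Dividing \eqref{key} by $KL$, we arrive at
\[
KL\theta^2-(2K-\bm\cdot\bn)\theta+\alpha(\eps-p)+c_4\omega=0
\]
with a constant $c_4$. Put $\nu=\lambda\Delta+p\alpha\delta-q\alpha\eps$. Ordered by powers of $\omega$, the equation reads
\[
\theta(\delta\theta-q)\,\omega^2+\big((1+\eps\delta\alpha)(\theta^2-\theta)+\nu\theta+c_4\big)\,\omega+\alpha(\theta-1)(\eps\theta-\eps+p)=0.
\]
Substitute $\omega=\zeta(\theta-1)/\theta$ and multiply by $\theta/(\theta-1)$. This gives
\[
(\alpha\eps+\zeta)(1+\delta\zeta)(\theta^2-\theta)-(q\zeta^2-\nu\zeta-\alpha p)\,\theta+q\zeta^2+c_4\zeta=0.
\]
Here $q\zeta^2-\nu\zeta-\alpha p=(\alpha\eps+\zeta)(1+\delta\zeta)W_\X(\zeta)$, and $\theta=g_\X(\zeta)$ by \eqref{gX}. The continuous function $\zeta(z)$ is not constant, because $H(\zeta)=-\omega$ is not. So its range contains an interval. By Lemma \ref{lem:stat}(i), $\mu_\X$ is $W_\X$-stationary. By symmetry, $\mu_\V$ is $W_\V$-stationary.

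\medskip\noindent\emph{Step 5: the range of the parameters.}
By symmetry we may assume that $\alpha>0$. Let $j_1,j_2\in(0,\infty]$ be the integrals of $1/(\eps+s)$ and $\alpha s/(1+\delta\alpha s)$ with respect to $\mu_\U$. Let $j_1',j_2'$ be the same integrals for the law of $\X/\alpha$. Note that $j_1,j_1'<1/\eps$ if $\eps>0$, and $j_2,j_2'<1/\delta$ if $\delta>0$. By Lemma \ref{lem:stat}(ii),
\[
\lambda=pj_1-qj_2,\qquad-\lambda=p'j_1'-q'j_2',\qquad\max(p,q)>0,\qquad\max(p',q')>0.
\]
We claim that $p,q,p',q'>0$. All these relations are symmetric under $(\lambda,p,q)\leftrightarrow(-\lambda,p',q')$, so we may assume that $\lambda\ge0$. They then force $p>0$ and $q'>0$.

If $q\le0$, then $\delta\lambda=q'-q\ge q'>0$. Hence $\delta>0$ and $q'j_2'<\lambda$, so $p'<0$. In the same way, $p'\le0$ implies $\eps>0$ and $q<0$. So if the claim fails, then $p',q<0$ and $\eps,\delta>0$. But then
\[
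2\lambda=(pj_1-p'j_1')+(q'j_2'-qj_2)<\frac{p-p'}\eps+\frac{q'-q}\delta=2\lambda,
\]
a contradiction. This proves the claim.

The four functions \eqref{W} are therefore increasing. By Lemma \ref{lem:stat}(ii), each of them satisfies $W(0+)\le-1$ and $W(\infty)\ge1$. For $W_\X$ and $W_\U$ this says that $p,p'\ge\eps$ and $q,q'\ge\delta$. If $\beta=0$, then also $\lambda=W_\Y(\infty)\ge1$. Thus \eqref{triple} holds, and Lemma \ref{lem:stat}(iii) identifies the four laws.
\end{proof}

\subsection{Proof of Theorem \ref{thm:matrix}}

\begin{proof}
We use lower case letters for the matrices in \eqref{map}. By \eqref{sym}, $F^{\alpha,\beta}$ is a bijection of $\Omega_N^2$. We first show that it preserves $m\otimes m$.

The M\"obius map $h$ is a diffeomorphism of $\Omega_N$ onto an open subset of $\Omega_N$. It sends $m$ to $j\cdot m$, where the function $j$ is invariant under unitary conjugation. The steps $x\mapsto t$ and $h(t)\mapsto u$ are congruences for fixed $y$. So the injective map $(x,y)\mapsto(u,y)$ sends $m\otimes m$ to $j(y^{-1/2}uy^{-1/2})\cdot m\otimes m$. Similarly, since $h(t')=u^{1/2}y^{-1}u^{1/2}$, the injective map $(u,v)\mapsto(u,y)$ sends $m\otimes m$ to $j(u^{1/2}y^{-1}u^{1/2})\cdot m\otimes m$. The two arguments of $j$ are unitarily equivalent, so the two images agree. Hence $m\otimes m$ is preserved.

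Next we show that the quantities
\begin{gather*}
D_1=\det(1+\delta x)\det b_\beta(y),\\
D_2=\frac{\det(\alpha\eps+x)\det b_\beta(y)}{\det y},\qquad D_3=\frac{\det x\,\det b_\beta(y)}{\det a(y)}
\end{gather*}
do not change when $(x,y,\alpha,\beta)$ is replaced by $(v,u,\beta,\alpha)$. For $D_3=\det t=\det t'$ this is clear. Since $x$ is similar to $f_\beta(y)t$, we have
\[
D_1=\det\big(1+\eps\delta t+\delta y(\beta+t)\big),\qquad D_2\det y=\det\big(\eps(\alpha+t)+y(\eps\delta\alpha\beta+t)\big).
\]
Moreover $Z^{-1}t'Z=t$ and $Z^{-1}uZ=h(t)y$. The exchanged quantities therefore satisfy
\begin{align*}
\tilde D_1&=\det\big(1+\eps\delta t+\delta h(t)y(\alpha+t)\big),\\
\tilde D_2\det u&=\det\big(\eps(\beta+t)+h(t)y(\eps\delta\alpha\beta+t)\big).
\end{align*}
Conjugating by $h(t)$ in the first line gives $\tilde D_1=D_1$. Factoring out $h(t)$ on the left in the second line gives $\tilde D_2=D_2$, because $\det u=\det h(t)\det y$.

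Put $\ell_\eps(s)=\eps^{-1}\log(1+\eps s)$ and $\ell_0(s)=s$. The potentials of $W_\X$ and $W_\Y$ are
\begin{align*}
\Phi_\X(s)&=-\lambda\log\frac{\alpha\eps+s}{1+\delta s}+p\,\ell_\eps(\alpha/s)+q\,\ell_\delta(s),\\
\Phi_\Y(s)&=\lambda\log s+p\,\ell_\eps(1/s)+q\,\ell_\delta(\beta s).
\end{align*}
Exchanging $\alpha$ and $\beta$ gives $\Phi_\V$ and $\Phi_\U$. For $\eps,\delta>0$ we obtain
\[
\Tr\Phi_\X(x)+\Tr\Phi_\Y(y)=-\lambda\log\frac{D_2}{D_1}+\frac p\eps\log\frac{D_2}{D_3}+\frac q\delta\log D_1=\Tr\Phi_\V(v)+\Tr\Phi_\U(u).
\]
By continuity, the outer expressions are equal for all $\eps,\delta\ge0$. Together with the invariance of $m\otimes m$, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:direct}}

\begin{proof}
The marginals of a free pair determine the tracial von Neumann algebra it generates, and hence its affiliated operators. So it suffices to prove the assertion for one realization of $(\X,\Y)$.

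Let $X_N,Y_N$ be independent matrices with laws $\rho_N(W_\X)$ and $\rho_N(W_\Y)$, and let $(U_N,V_N)=F^{\alpha,\beta}(X_N,Y_N)$. We regard them as operators affiliated with the algebra of bounded $N\times N$ random matrices, with the state $N^{-1}\E\Tr$. By Theorem \ref{thm:matrix}, $U_N$ and $V_N$ are independent too. All four matrices are unitarily invariant. By Lemma \ref{lem:rm}, their spectral distributions converge in probability to $\rho_\X,\rho_\Y,\rho_\U,\rho_\V$.

By Voiculescu's theorem \cite{Vo} (see also \cite[Section 5.4]{AGZ}), independent, unitarily invariant, uniformly bounded Hermitian matrices whose spectral distributions converge in probability to deterministic limits are asymptotically free. Apply this to $(1+X_N)^{-1},(1+Y_N)^{-1}$ and to $(1+U_N)^{-1},(1+V_N)^{-1}$. In the ultraproduct, $([X_N],[Y_N])$ and $([U_N],[V_N])$ are then free pairs with the required distributions.

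Each step of \eqref{map} is a product or a continuous function of a positive variable. So Lemma \ref{lem:ultra} gives $([U_N],[V_N])=F^{\alpha,\beta}([X_N],[Y_N])$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
For $\eps=\delta=0$, formula \eqref{map} reduces to
\[
\U=\Y(\alpha\Y+\X)^{-1}(\beta\Y+\X),\qquad\V=\X\Y^{-1}\U.
\]
Hence $F^{\alpha,\beta}(\X_0^{-1},\Y_0)=(\U_0,\V_0^{-1})$. We have $g_{\X^{-1}}(1/z)=1-g_\X(z)$. So by \eqref{SD}, inversion takes a $W$-stationary law to a law which is stationary for $-W(1/s)$. The assertion now follows from Theorems \ref{thm:char} and \ref{thm:direct}.
\end{proof}

\end{document}
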